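\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\Inj}{Inj}

\title[The radius of comparison of commutative C*-algebras]{The radius of comparison of commutative C*-algebras and strict comparison for extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Hausdorff space. We compute the radius of comparison of $C(X)$.
For finite dimensional $X$ it is $\max(\nu-1,0)$, where $\nu$ is the largest index of a nonzero
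Chern class of a vector bundle over a closed subset of $X$. In particular it is $n-2$ for the cube
of dimension $2n\geq 4$, which answers a question of Elliott and Niu. The proof reduces Cuntz comparison
to the comparison of vector bundles in a quotient of $C(X)$, at the cost of an extra summand that is
afterwards cancelled. As an application, we show that strict comparison does not pass to extensions:
$C_0(\R^4)$ has strict comparison and its unitization does not.
\end{abstract}

\maketitle

\section{Introduction}
The radius of comparison $\rc(A)$, defined by Toms in \cite{toms-flat}, measures how far the order of the Cuntz
semigroup of a unital C*-algebra $A$ is from being determined by traces. It is the standard numerical
invariant for C*-algebras that escape classification by $K$-theory and traces. Its value on commutative
algebras, however, has been known only up to an additive constant.

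Let $X$ be a compact space of covering dimension $d$. For metrizable $X$, Toms showed in \cite{toms-smooth} that
positive matrices over $C(X)$ satisfy $a\precsim b$ as soon as $\rk b(x)-\rk a(x)\geq (d-1)/2$ for all $x$.
Elliott and Niu considered in \cite{elliott-niu} the compact metric spaces whose rational cohomological dimension is also $d$.
They found $\rc(C(X))$ for odd $d$, and showed that for even $d$ it is either $d/2-1$ or $d/2-2$. The first value occurs, and they
left open whether the second one does. Phillips proved in \cite{phillips} that
$\rc(C(X))\geq (d-7)/2$ for every compact Hausdorff space. These results do not
decide, for example, whether $C([0,1]^4)$ has radius of comparison $0$ or $1$.

Here we compute $\rc(C(X))$ for all $X$. Cohomology will always be \v{C}ech cohomology with integer coefficients, and
vector bundles will be complex. Let us denote by $\nu(X)$ the largest $n\geq 0$ such that
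$c_n(V)\neq 0$ for some vector bundle $V$ over some closed subset of $X$.

\begin{theorem}\label{radius}
Let $X$ be a nonempty compact Hausdorff space of covering dimension $d$. If $d=\infty$ then $\rc(C(X))=\infty$. If $d<\infty$ then
\[
\rc(C(X))=\max(\nu(X)-1,0).
\]
More explicitly, $\rc(C(X))=0$ if $d\leq 3$, and $\rc(C(X))=n-1$ if $d=2n+1\geq 3$. If $d=2n\geq 4$, then $\rc(C(X))=n-1$ when
some vector bundle over a closed subset of $X$ has nonzero $n$-th Chern class, and $\rc(C(X))=n-2$ otherwise.
\end{theorem}

The case $d=\infty$ is contained in \cite{phillips}. It follows from Theorem \ref{radius} that $\rc(C([0,1]^{2n}))=n-2$
for all $n\geq 2$, so the second value of Elliott and Niu does occur. We will see that it occurs even for some closed manifolds.

The upper bound in Theorem \ref{radius} comes from a criterion for Cuntz comparison in the first dimension not covered by Toms's
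theorem. Let $X$ be locally compact, and let $\dim X$ stand for the supremum of the dimensions of its compact subsets.
Given $a\in M_N(C_0(X))^+$ and $\ep>0$, we set
\[
X_\ep:=\{\,x\in X\mid \|a(x)\|\geq \ep\,\},\qquad z_\ep:=(\ep-a)_+.
\]

\begin{theorem}\label{criterion}
Let $g\geq 0$ be an integer and let $X$ be a locally compact Hausdorff space with $\dim X\leq 2g+2$. Let $a,b\in M_N(C_0(X))^+$ satisfy
$\rk a(x)+g\leq \rk b(x)$ whenever $a(x)\neq 0$. For each $\ep>0$ the set
\[
Y_\ep:=\{\,x\in X_\ep\mid \rk b(x)+\rk z_\ep(x)=N+g\,\}
\]
is compact, and the spaces $\im b(x)\oplus \im z_\ep(x)$ form a vector bundle $V_\ep$ over it. We have $a\precsim b$ if and only if
$c_{g+1}(V_\ep)=0$ in $H^{2g+2}(Y_\ep)$ for all $\ep>0$.
\end{theorem}

No assumption is made on the way the ranks of $a$ and $b$ vary. This is the main difficulty: Robert and Tikuisis showed in
\cite{robert-tikuisis} that Hilbert $C(X)$-modules can be studied through their restrictions to the sets of constant rank
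when $\dim X\leq 3$, and that this breaks down in higher dimensions.

The idea of adding a summand to both sides of a comparison is suggested by the work of Ciuperca, Robert and Santiago \cite{crs}. They prove, for a $\sigma$-unital ideal $I$ and countably
generated Hilbert modules $M$ and $M'$, that $M/MI$ is Cuntz below $M'/M'I$ if and only if
\begin{equation}\label{crsformula}
[M]+[M'I]\leq [M']+[MI].
\end{equation}
Their argument lifts a map between the quotients to an operator $T$, and makes up for its failure to be an embedding with a positive
operator $D$ such that $T^*T+D$ is strictly positive. The price is the extra summand on each side of \eqref{crsformula}.
Two steps of our proof resemble this device. One, with $D=z_\ep$, replaces $a$ by a free module. The other, with $I$ the ideal of functions vanishing on $Y_\ep$, moves the problem to a
quotient where both modules are vector bundles. What has to be added is a way of removing the extra summands, and this is done in
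Section \ref{liftcancel}.

Theorem \ref{criterion} also bears on the behaviour of comparison in extensions. Let us say that $A$ has strict comparison if its Cuntz
semigroup is almost unperforated. This property passes to ideals and, by the exactness proved in \cite{crs}, to quotients. In the other direction,
Perera, Thiel and Vilalta showed in \cite{ptv} that strict comparison together with almost divisibility (that is, pureness) passes to extensions.
For comparison alone, the best result known to us is that an extension of an algebra with $n$-comparison by an ideal with $m$-comparison has
$(m+n+1)$-comparison (\cite[Theorem 3.4]{fan}; see also \cite{ptv}). Strict comparison is $0$-comparison, so this leaves open whether
it passes to extensions. It does not.

\begin{theorem}\label{extension}
Let $X$ be a locally compact Hausdorff space. Then $C_0(X)$ has strict comparison if and only if $\dim X\leq 4$ and $H^4(Y)=0$ for every
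compact $Y\subseteq X$. In particular, in the split extension
\[
0\longrightarrow C_0(\R^4)\longrightarrow C(S^4)\longrightarrow \C\longrightarrow 0
\]
the ideal and the quotient have strict comparison, and the middle algebra does not.
\end{theorem}

The failure of comparison in $C(S^4)$ is the familiar Euler class obstruction (cf.\ \cite{villadsen}). The new part of the example is that
$C_0(\R^4)$ has strict comparison.

Theorem \ref{criterion} is proved in Section \ref{proofofcriterion}. In the last two sections we deduce Theorems \ref{radius} and \ref{extension},
work out the case of manifolds, and show that for no $m$ does $m$-comparison pass to unitizations.

\section{Preliminaries on comparison and dimension}
For positive elements $a$ and $b$ of a C*-algebra we write $a\precsim b$ if $v_n^*bv_n\to a$ for some sequence $(v_n)$. Matrices of different sizes are compared after
padding with zeros. The Cuntz semigroup $Cu(A)$ consists of the classes $[a]$ of the positive elements of $A\otimes K$. We refer to \cite{cei} for its basic properties and
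for its description by Hilbert modules. Recall that $a\precsim b$ if and only if $(a-\ep)_+\precsim b$ for all $\ep>0$, and that in this case
for each $\ep>0$ there is $\delta>0$ with $(a-\ep)_+\precsim (b-\delta)_+$.

The following lemma expresses Cuntz comparison as the invertibility of an operator of the form $T^*T+D$. The use of $z_\ep$ as an approximate complement of $a$ goes back
to R{\o}rdam and Winter (\cite{rordam-winter}).

\begin{lemma}\label{invertible}
Let $X$ be locally compact and $a,b\in M_N(C_0(X))^+$. Then $a\precsim b$ if and only if for every $\ep>0$ there is a continuous
$v\colon X_\ep\to M_N$ such that $v^*bv+z_\ep$ is invertible at every point of $X_\ep$.
\end{lemma}
\begin{proof}
We have $a+z_\ep\geq \ep$. So, if $a\precsim b$, any $v$ with $\|v^*bv-a\|<\ep$ will do.

Conversely, let $v$ be given. Since $X_\ep$ is compact, $v^*bv+z_\ep\geq \delta$ on $X_\ep$ for some $\delta>0$. Let us extend $v$ to an element
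of $M_N(C_0(X))$ and set $c:=(a-\ep)_+$. Then $cz_\ep=0$, and $c$ vanishes outside $X_\ep$. Hence $\delta c\leq c^{1/2}v^*bvc^{1/2}$ on all of $X$, and $c\precsim b$.
\end{proof}

We will find the maps $v$ by means of a selection theorem. A space is called $k$-connected if it is nonempty and its homotopy groups vanish in degrees
at most $k$; for $k=-1$ this only means nonempty. The statement below is a finite dimensional form of a theorem of Uspenskij (\cite{uspenskij}). We include
a proof, which follows his idea.

\begin{lemma}\label{selection}
Let $X$ be a compact Hausdorff space with $\dim X\leq d<\infty$, let $B$ be a normed space, and let $W\subseteq X\times B$ be open. Suppose that each slice
$W_x:=\{\,v\in B\mid (x,v)\in W\,\}$ is $(d-1)$-connected. Then there is a continuous $s\colon X\to B$ with $s(x)\in W_x$ for all $x$.
\end{lemma}
\begin{proof}
We will choose finite open covers $\omega_0,\dots,\omega_d$ of $X$, regarding members of different covers as distinct. Once $\omega_0,\dots,\omega_j$ are chosen, let $K_j(x)$ be the simplicial complex
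whose vertices are the members of these covers that contain $x$ in their closure, and whose simplices are the sets of vertices with at most one member from each cover.
Let $K_j:=\bigcup_x K_j(x)$, a finite complex. Along with $\omega_j$ we construct a continuous $\phi_j\colon K_j\to B$ such that $\phi_j(K_j(x))\subseteq W_x$ for all $x$. We start with $K_{-1}=\varnothing$.

Let $0\leq j\leq d$ and suppose that $\phi_{j-1}$ has been constructed. The complex $K_{j-1}(x)$ has dimension at most $d-1$. So the restriction of $\phi_{j-1}$ to it extends to a map $\psi_x$
from the cone over $K_{j-1}(x)$ into $W_x$. The image of $\psi_x$ is compact and $W$ is open. Thus $x$ has an open neighbourhood $O_x$ such that
\[
K_{j-1}(y)\subseteq K_{j-1}(x)\quad\text{and}\quad \im\psi_x\subseteq W_y\qquad\text{for all }y\in \overline{O_x}.
\]
Let $\omega_j$ be a finite subcover of $\{O_x\}_x$. A simplex of $K_j$ that has $O_x\in\omega_j$ as a vertex lies in the cone over $K_{j-1}(x)$ with apex $O_x$. We let $\phi_j$ be $\psi_x$ on these simplices,
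and $\phi_{j-1}$ on $K_{j-1}$. This map has the required property.

Since $\dim X\leq d$, there is a finite partition of unity $(\rho_i)$, subordinate to a common refinement of $\omega_0,\dots,\omega_d$, such that at most $d+1$ of the $\rho_i$ are nonzero at any point.
For a nonempty set of indices $S$, let
\[
\rho_S:=|S|\cdot\Big(\min_{i\in S}\rho_i-\max_{i\notin S}\rho_i\Big)_+,
\]
where the maximum over the empty set is $0$. These functions add up to $1$ and vanish if $|S|>d+1$. Also, $\rho_S\rho_{S'}=0$ if $S\neq S'$ and $|S|=|S'|$. For $|S|\leq d+1$, choose
$O_S\in \omega_{|S|-1}$ outside of which $\rho_S$ vanishes. Then $\kappa(x):=\sum_S\rho_S(x)O_S$ defines a continuous map $\kappa\colon X\to K_d$ with $\kappa(x)\in K_d(x)$. We take $s:=\phi_d\circ\kappa$.
\end{proof}

Let $D^k$ be the closed unit ball of $\R^k$. A map $f\colon X\to D^k$ is called essential if its restriction $f^{-1}(S^{k-1})\to S^{k-1}$ does not extend to a map
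$X\to S^{k-1}$. We will make use of the following classical facts on a compact Hausdorff space $X$, for $k\geq 2$ (see \cite{dowker}, \cite{nagami}).

(1) (Alexandroff.) If $\dim X\geq k$ then there is an essential map $X\to D^k$.

(2) (Hopf.) Suppose that $\dim X\leq k$. If $f\colon X\to D^k$ is essential, then the map $f^*\colon H^k(D^k,S^{k-1})\to H^k(X,f^{-1}(S^{k-1}))$ is nonzero. Every element of $H^k(X)$ is the pullback
of the generator of $H^k(S^k)$ by some map $X\to S^k$.

(3) If $\dim X\leq k$ and $Y\subseteq X$ is closed, then $H^j(X,Y)=0$ for $j>k$. In particular the restriction $H^k(X)\to H^k(Y)$ is surjective.

\begin{lemma}\label{chern}
Let $Y$ be a compact Hausdorff space with $\dim Y\leq 2g+2$, and let $V$ be a vector bundle of rank $N+g$ over $Y$, with $N\geq 1$. Then $V$ contains a trivial subbundle of rank $N$ if and only if $c_{g+1}(V)=0$.
\end{lemma}
\begin{proof}
If such a subbundle exists, its complement has rank $g$, and so $c_{g+1}(V)=0$. For a finite complex the converse is classical: $c_{g+1}(V)$ is the obstruction to finding $N$ independent
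sections over the $(2g+2)$-skeleton (\cite[\S 41]{steenrod}). In general, $V$ is pulled back from a bundle over the nerve of a finite open cover of $Y$. The group $H^{2g+2}(Y)$ is the direct limit of the groups
of the nerves, and the covers with nerve of dimension at most $2g+2$ are cofinal. Thus, after refining the cover, we may assume that the nerve has dimension at most $2g+2$ and that $c_{g+1}$ vanishes already on the nerve.
Then we pull back the sections.
\end{proof}

\section{Lifting and cancellation}\label{liftcancel}
Let us first describe the slices to which Lemma \ref{selection} will be applied. For $b,z\in M_N^+$, set
\begin{align*}
U(b,z) &:=\{\,v\in M_N\mid v^*bv+z\text{ is invertible}\,\},\\
\widetilde U(b,z) &:=\{\,(v,w)\in M_N\oplus M_N\mid v^*bv+w^*zw\text{ is invertible}\,\}.
\end{align*}

\begin{lemma}\label{slices}
Let $e:=\dim\ker z$ and $r:=\rk b$. The sets $U(b,z)$ and $\widetilde U(b,z)$ are empty if $e>r$. If $e\leq r$ then the following hold.

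(i) $U(b,z)$ is $2(r-e)$-connected.

(ii) The homotopy fibres of the map $U(b,z)\to \widetilde U(b,z)$, $v\mapsto (v,1)$, are $(2r-1)$-connected.
\end{lemma}
\begin{proof}
Let $P:=\ker z$, $Z:=\im z$ and $F:=\im b$, so that $\C^N=P\oplus Z$. Let $\Inj$ denote spaces of injective linear maps. We have $v\in U(b,z)$ if and only if
$\alpha(v):=b^{1/2}v|_P$ is injective, and $(v,w)\in \widetilde U(b,z)$ if and only if the column
\[
\widetilde\alpha(v,w):=\begin{pmatrix} b^{1/2}v\\ z^{1/2}w\end{pmatrix}\colon P\oplus Z\to F\oplus Z
\]
is injective. This proves the first claim. Suppose that $e\leq r$. The maps
\[
\alpha\colon U(b,z)\to \Inj(P,F),\qquad \widetilde\alpha\colon \widetilde U(b,z)\to \Inj(P\oplus Z,F\oplus Z)
\]
are restrictions of linear surjections to full preimages, so they are homotopy equivalences. By polar decomposition, $\Inj(P,F)$ deformation retracts onto the space of isometries from $P$ to $F$.
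This is a complex Stiefel manifold of $e$-frames in $\C^r$, which is $2(r-e)$-connected. So we have (i).

For (ii), notice that
\[
\widetilde\alpha(v,1)=
\begin{pmatrix}
\alpha(v) & *\\
0 & z^{1/2}|_Z
\end{pmatrix}.
\]
This matrix is triangular with injective diagonal entries. The linear homotopy from it to $\alpha(v)\oplus 1_Z$ therefore consists of injective maps. Thus, up to homotopy, the map in (ii) is the map
$T\mapsto T\oplus 1_Z$ between spaces of isometries. This is the inclusion of a fibre of the bundle
\[
\{\text{isometries }P\oplus Z\to F\oplus Z\}\longrightarrow \{\text{isometries }Z\to F\oplus Z\}
\]
given by restriction. The total space is connected and the base is $2r$-connected. Hence the homotopy fibres of the inclusion are equivalent to the loop space of the base, which is $(2r-1)$-connected.
\end{proof}

Our first proposition says that the summands over the ideal in \eqref{crsformula} may be omitted if the ranks are far enough apart on the ideal. For $Y=\varnothing$ it is the theorem of Toms quoted in the introduction;
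relative versions of that theorem are also used in \cite{toms-smooth}.

\begin{proposition}\label{lifting}
Let $X$ be a compact Hausdorff space with $\dim X\leq d<\infty$, let $Y\subseteq X$ be closed, and let $\pi\colon C(X)\to C(Y)$ be the quotient map. Let $a,b\in M_N(C(X))^+$ satisfy $\pi(a)\precsim\pi(b)$, and suppose that
\[
d\leq 2(\rk b(x)-\rk a(x))+1
\]
for all $x\notin Y$ with $a(x)\neq 0$. Then $a\precsim b$.
\end{proposition}
\begin{proof}
Let $\ep>0$. The set
\[
U:=\{\,(x,v)\in X_\ep\times M_N\mid v\in U(b(x),z_\ep(x))\,\}
\]
is open in $X_\ep\times M_N$. By Lemma \ref{invertible}, applied in the quotient, it has a continuous section over $Y\cap X_\ep$. Let us lift this section to a continuous map $v_0\colon X_\ep\to M_N$.
By compactness there are $\eta>0$ and an open set $O\subseteq X_\ep$ containing $Y\cap X_\ep$ such that
\[
W_0:=\{\,(x,v)\mid x\in O,\ \|v-v_0(x)\|<\eta\,\}
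\]
is contained in $U$. Let $W:=W_0\cup\{\,(x,v)\in U\mid x\notin Y\,\}$, which is open.

If $x\in Y\cap X_\ep$, the slice $W_x$ is a ball. If $x\in X_\ep\setminus Y$, it is $U(b(x),z_\ep(x))$. Since $\dim\ker z_\ep(x)\leq \rk a(x)$, this set is $(d-1)$-connected by Lemma \ref{slices} (i).
Lemma \ref{selection} gives a continuous section of $W\subseteq U$ over $X_\ep$. We conclude by Lemma \ref{invertible}.
\end{proof}

The second proposition removes the summand $z_\ep$. Its hypothesis involves the rank of $b$ rather than a difference of ranks, and this is what allows us to gain one dimension.

\begin{proposition}\label{cancel}
Let $X$ be a compact Hausdorff space and $b,z\in M_N(C(X))^+$. Suppose that $\dim X\leq 2\rk b(x)$ for all $x\in X$. If $1_N\precsim b\oplus z$, then there is $v\in M_N(C(X))$ such that $v^*bv+z$ is invertible.
\end{proposition}
\begin{proof}
Since $1_N\precsim b\oplus z$, there is a continuous $s\colon X\to M_N\oplus M_N$ such that $s(x)\in\widetilde U(b(x),z(x))$ for all $x$. Consider the Banach space
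\[
B:=M_N\oplus C_0\big((0,1),M_N\oplus M_N\big).
\]
To $x\in X$ and $(v,\lambda)\in B$ we associate the path
\[
t\mapsto (1-t)s(x)+t(v,1)+\lambda(t),\qquad t\in [0,1].
\]
Every path from $s(x)$ to $(v,1)$ has this form for a unique $\lambda$. Let $W\subseteq X\times B$ be the set of the points $(x,(v,\lambda))$ whose path stays in $\widetilde U(b(x),z(x))$.
This set is open, because invertibility is an open condition and $[0,1]$ is compact.

The slice $W_x$ is homeomorphic to the space of pairs consisting of an element $v$ of $U(b(x),z(x))$ and a path in $\widetilde U(b(x),z(x))$ from $s(x)$ to $(v,1)$. This is a homotopy fibre of the map in Lemma \ref{slices} (ii).
So $W_x$ is $(2\rk b(x)-1)$-connected. By Lemma \ref{selection}, $W$ has a continuous section $x\mapsto (v(x),\lambda(x))$. Looking at $t=1$ we see that $v^*bv+z$ is invertible.
\end{proof}

A consequence is that the weak cancellation property, proved in \cite{rordam-winter} for algebras of stable rank one, holds over $C(X)$ for modules of large enough rank.

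\begin{corollary}\label{weakcancel}
Let $X$ be compact, let $a,b,c\in M_N(C(X))^+$, and suppose that $\dim X\leq 2\rk b(x)$ whenever $a(x)\neq 0$. If $a\oplus c\precsim b\oplus (c-\eta)_+$ for some $\eta>0$, then $a\precsim b$.
\end{corollary}
\begin{proof}
Let $\ep>0$ and $y:=(\eta-c)_+$. The elements $a+z_\ep$ and $c+y$ are invertible, and $y$ is orthogonal to $(c-\eta)_+$. Hence
\[
[1_{2N}]\leq [a]+[c]+[z_\ep]+[y]\leq [b]+[z_\ep]+[(c-\eta)_+]+[y]\leq [b]+[z_\ep]+[1_N].
\]
Let us apply Proposition \ref{cancel} over $X_\ep$ to $b\oplus 0_N$ and $z_\ep\oplus 1_N$. If $v$ is the upper left corner of the resulting matrix, then $v^*bv+z_\ep$ is a corner of an invertible positive element, so it is invertible. We conclude by Lemma \ref{invertible}.
\end{proof}

\emph{Remark.} The bound $2\rk b(x)$ cannot be raised to $2\rk b(x)+1$. The nontrivial bundle of rank $2$ over $S^5$ becomes trivial after adding a trivial line bundle.

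\section{Proof of Theorem \ref{criterion}}\label{proofofcriterion}
\begin{proof}
Let $\ep>0$. For $x\in X_\ep$ we have $\rk z_\ep(x)\geq N-\rk a(x)$, and so
\[
\rk (b\oplus z_\ep)(x)\geq N+g.
\]
The rank is lower semicontinuous. Hence the set $Y_\ep$ on which equality holds is closed in the compact set $X_\ep$. On $Y_\ep$ the element $b\oplus z_\ep$ has constant rank. Its range projection is therefore continuous there, and
is Cuntz equivalent to it. This projection defines $V_\ep$. By Lemma \ref{chern},
\begin{equation}\label{inquotient}
c_{g+1}(V_\ep)=0\quad\Longleftrightarrow\quad 1_N\precsim b\oplus z_\ep\ \text{ over }Y_\ep.
\end{equation}

Suppose that $a\precsim b$. By Lemma \ref{invertible} we have $1_N\precsim b\oplus z_\ep$ over $X_\ep$. Restricting to $Y_\ep$, we get $c_{g+1}(V_\ep)=0$.

Now suppose that $c_{g+1}(V_\ep)=0$ for all $\ep>0$, and let us fix $\ep$. By \eqref{inquotient}, we have $1_N\precsim b\oplus z_\ep$ in the quotient $C(Y_\ep)$ of $C(X_\ep)$. At the points of $X_\ep\setminus Y_\ep$ the rank of $b\oplus z_\ep$ exceeds $N$
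by at least $g+1$, and $\dim X_\ep\leq 2g+2$. So Proposition \ref{lifting} applies, and $1_N\precsim b\oplus z_\ep$ over $X_\ep$.

On $X_\ep$ the element $a$ does not vanish, whence $\rk b(x)\geq g+1$. Thus $\dim X_\ep\leq 2\rk b(x)$ for all $x\in X_\ep$. By Proposition \ref{cancel}, there is a continuous $v\colon X_\ep\to M_N$ such that $v^*bv+z_\ep$ is invertible.
Since $\ep$ was arbitrary, Lemma \ref{invertible} gives $a\precsim b$.
\end{proof}

\section{The radius of comparison}
Recall that $\rc(A)$ is the infimum of the numbers $r>0$ with the following property: if $a$ and $b$ are positive matrices over $A$ and $\delta(a)+r<\delta(b)$ for every normalized lower semicontinuous dimension function $\delta$, then $a\precsim b$.
For $A=C(X)$ these functions are the integrals of the rank against Radon probability measures. So the inequality says that $\rk a(x)+r<\rk b(x)$ for all $x$.

Let us say that the gap $g$ suffices on $X$ if $a\precsim b$ whenever $\rk a(x)+g\leq \rk b(x)$ for all $x\in X$. If a gap suffices, so does every larger one. Since ranks are integers,
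\begin{equation}\label{gap}
\rc(C(X))=\inf\{\,g\geq 1\mid g\in\Z\text{ and the gap }g\text{ suffices on }X\,\}-1.
\end{equation}

Lower bounds for the radius of comparison by means of characteristic classes over closed subsets appear in \cite{toms-flat} and \cite{elliott-niu}. To avoid any assumption on the rational cohomology of $X$, we pull back a bundle whose Chern class
is an integral generator.

\begin{lemma}\label{torus}
Let $X$ be a compact Hausdorff space of finite dimension $d\geq 3$, and let $k:=\lfloor (d-1)/2\rfloor$. Then there is a vector bundle $V$ of rank $k$ over a closed subset of $X$ such that $c_k(V)\neq 0$.
\end{lemma}
\begin{proof}
Let $l:=d-2k\geq 1$. Since $\T\times\R$ embeds as an open subset of $\R^2$, we see by induction that $\T^j\times \R$ embeds as an open subset of $\R^{j+1}$ for all $j$. Hence we may regard $Q:=\T^{2k}\times D^l$ as a submanifold of the interior of $D^d$.
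Let $f\colon X\to D^d$ be essential, and set $Y:=f^{-1}(Q)$ and $Y_0:=f^{-1}(\partial Q)$. By excision, $f^*$ gives a map from the first row to the second row of
\begin{align*}
H^d(Q,\partial Q)\cong H^d(D^d,D^d\setminus \operatorname{int}Q)&\longrightarrow H^d(D^d,S^{d-1}),\\
H^d(Y,Y_0)\cong H^d(X,X\setminus f^{-1}(\operatorname{int}Q))&\longrightarrow H^d(X,f^{-1}(S^{d-1})),
\end{align*}
and the resulting diagram commutes. The first row is an isomorphism, since $Q$ is a connected submanifold of codimension zero. By Hopf's theorem, $f^*$ is nonzero on $H^d(D^d,S^{d-1})$. So it is nonzero on $H^d(Q,\partial Q)$.

Let us write $\T^{2k}=(\T^2)^k$, and let $E$ be the sum of the pullbacks to $Q$ of a line bundle of degree one on each factor $\T^2$. Let $\omega\in H^l(Q,\partial Q)$ be the pullback of a generator of $H^l(D^l,S^{l-1})$.
Then $c_k(E)\cup\omega$ generates $H^d(Q,\partial Q)$. Hence $c_k(f^*E)\cup f^*\omega\neq 0$, and the bundle $V:=f^*E$ over $Y$ has $c_k(V)\neq 0$.
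\end{proof}

The next lemma is only needed for spaces of large or infinite dimension, where it recovers the conclusion of \cite{phillips}.

\begin{lemma}\label{ball}
Let $k\geq 2$, regard $D^{2k}$ as the unit ball of $\C^k$, and let $f\colon X\to D^{2k}$ be essential. Then $b:=1_k-ff^*\in M_k(C(X))^+$ has rank at least $k-1$ everywhere, and $1\not\precsim b$.
\end{lemma}
\begin{proof}
The claim about the rank is clear. If $1\precsim b$, there is a nowhere vanishing continuous $s\colon X\to\C^k$ with $s(x)\in\im b(x)$ for all $x$. On $X_0:=f^{-1}(S^{2k-1})$ the vectors $s(x)$ and $f(x)$ are orthogonal. So $f|_{X_0}$ is homotopic to
$s|_{X_0}$ as a map into $\C^k\setminus\{0\}$. By Borsuk's homotopy extension theorem, $f|_{X_0}$ extends to a map $X\to S^{2k-1}$. This contradicts the choice of $f$.
\end{proof}

\emph{Proof of Theorem \ref{radius}.}
If $d=\infty$, then by Alexandroff's theorem and Lemma \ref{ball} the gap $k-2$ does not suffice for any $k$. So $\rc(C(X))=\infty$.

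Suppose that $d<\infty$ and write $\nu:=\nu(X)$. Cohomology vanishes above degree $d$ on the closed subsets of $X$. Together with Lemma \ref{torus}, this gives
\begin{equation}\label{nubounds}
\lfloor (d-1)/2\rfloor\leq \nu\leq \lfloor d/2\rfloor
\end{equation}
(the first inequality is trivial for $d\leq 2$). Let $g:=\max(\nu,1)$. Then $d\leq 2g+2$, and $c_{g+1}$ vanishes for every vector bundle over a closed subset of $X$. By Theorem \ref{criterion}, the gap $g$ suffices.

Let us show that the gap $\nu-1$ does not suffice if $\nu\geq 2$. Let $V$ be a bundle over a closed set $Y$ with $c_\nu(V)\neq 0$. After passing to a clopen subset of $Y$ we may assume that $V$ has constant rank $\rho\geq \nu$.
Let $p\in M_N(C(Y))$ be a projection that represents $V$, and let $b_0\in M_N(C(X))^+$ be a lift of $p$. The set $O$ where $\rk b_0\geq \rho$ is open and contains $Y$. Choose $h\in C(X)^+$ that is $0$ on $Y$ and $1$ outside $O$, and set $b:=b_0+h1_N$.
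Then $\rk b\geq\rho$ everywhere and $b|_Y=p$. If the gap $\nu-1$ sufficed we would have $1_{\rho-\nu+1}\precsim b$. Then $V$ would be the sum of a trivial bundle and a bundle of rank $\nu-1$, contrary to $c_\nu(V)\neq 0$.

By \eqref{gap} we get $\rc(C(X))=g-1=\max(\nu-1,0)$. The explicit values follow from \eqref{nubounds}.
\qed

\begin{corollary}\label{manifolds}
Let $X$ be a compact connected manifold of dimension $2n\geq 4$.

(i) If $X$ has nonempty boundary, then $\rc(C(X))=n-2$.

(ii) If $X$ is closed and orientable, then $\rc(C(X))=n-1$.

(iii) If $X=\RP^{2n}$ then $\rc(C(X))=n-1$. If $X=\RP^2\times S^{2n-2}$ and $n\geq 4$, then $\rc(C(X))=n-2$.
\end{corollary}
\begin{proof}
(i) We have $H^{2n}(X)=0$. So $H^{2n}(Y)=0$ for all closed $Y\subseteq X$, by the surjectivity of the restriction.

(ii) By Bott's theorem, the top Chern class of a generator of $\widetilde K^0(S^{2j})$ is $(j-1)!$ times a generator of $H^{2j}(S^{2j})$. It is enough to take $j=n$ and to pull back by a map $X\to S^{2n}$ of degree one.

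(iii) Let $L$ be the nontrivial complex line bundle over $\RP^{2n}$. Then $c_n(L^{\oplus n})=c_1(L)^n\neq 0$.

Now let $X=\RP^2\times S^{2n-2}$, with $n\geq 4$. A proper closed subset of $X$ lies in the complement of a small open ball, so its cohomology in degree $2n$ vanishes, as in (i). Thus we only need to consider bundles over $X$.
By Bott periodicity, $K^0(X)$ is generated as a group by $1$, $\lambda$, $\beta$ and $\lambda\beta$, where $\lambda$ generates $\widetilde K^0(\RP^2)$ and $\beta$ generates $\widetilde K^0(S^{2n-2})$. The class $\lambda$ is pulled back from $S^2$, so $\lambda\beta$ is pulled back from $S^{2n}$.
Since $(n-2)!$ and $(n-1)!$ are even, the total Chern classes of $\beta$ and $\lambda\beta$ are $1$ modulo $2$. Hence, modulo $2$, the total Chern class of any bundle over $X$ is pulled back from $\RP^2$, and $c_n$ vanishes modulo $2$.
As $H^{2n}(X)\cong\Z/2$, reduction modulo $2$ is injective on this group. So $c_n$ vanishes.
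\end{proof}

\emph{Remarks.} The manifolds in (i) have rational cohomological dimension $2n$, so they belong to the class considered in \cite{elliott-niu}. Parts (i) and (ii) show that the radius of comparison is not a local invariant: $S^{2n}$ is the union of two closed discs,
each with a smaller radius of comparison. Part (iii) shows that it is not determined by the dimension and the top cohomology group either.

\section{Strict comparison and extensions}
For $x,y\in Cu(A)$, let us write $x<_s y$ if $(k+1)x\leq ky$ for some $k\geq 1$. The algebra $A$ has $m$-comparison if $x\leq y_0+\dots+y_m$ whenever $x<_sy_j$ for $j=0,\dots,m$ (see \cite{opr}). For $m=0$ this is almost unperforation, that is, strict comparison.

\begin{proposition}\label{mcomparison}
Let $m\geq 0$ and let $X$ be a locally compact Hausdorff space with $\dim X\leq 4m+4$. Suppose that $H^{4m+4}(Y)=0$ for every compact $Y\subseteq X$. Then $C_0(X)$ has $m$-comparison.
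\end{proposition}
\begin{proof}
Let $a,b_0,\dots,b_m\in (C_0(X)\otimes K)^+$ satisfy $(k_j+1)[a]\leq k_j[b_j]$ for all $j$, and let $\ep>0$. There is $\delta>0$ such that
\[
(k_j+1)[(a-\ep)_+]\leq k_j[(b_j-\delta)_+]\qquad\text{for all }j.
\]
The elements $(a-\ep)_+$ and $(b_j-\delta)_+$ are Cuntz equivalent to positive matrices $a'$ and $b_j'$ over $C_0(X)$. Let $x\in X$ and suppose that $e:=\rk a'(x)\geq 1$. Then $\rk b_j'(x)\geq e+1$ for all $j$. So $b':=b_0'\oplus\dots\oplus b_m'$ satisfies
\[
\rk b'(x)\geq (m+1)(e+1)\geq e+2m+1.
\]
We apply Theorem \ref{criterion} with $g=2m+1$. The groups that contain the obstructions vanish by hypothesis, and so $a'\precsim b'$. Hence $[(a-\ep)_+]\leq \sum_j[b_j]$. It remains to take the supremum over $\ep$.
\end{proof}

\emph{Proof of Theorem \ref{extension}.}
The conditions on $X$ are sufficient by Proposition \ref{mcomparison} with $m=0$.

For the converse, let us recall why strict comparison passes to a quotient $\pi\colon A\to A/I$. By \cite{crs}, $Cu(\pi)$ is surjective, and $Cu(\pi)(x)\leq Cu(\pi)(y)$ if and only if $x\leq y+w$ for some $w\in Cu(I)$.
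If $(k+1)x\leq ky+w$, then $(k+1)x\leq k(y+w)$, and so $x\leq y+w$, as required.

Suppose now that $C_0(X)$ has strict comparison, and let $Y\subseteq X$ be compact. Then $C(Y')$ has strict comparison for every closed $Y'\subseteq Y$.
By Proposition \ref{lifting}, applied with the empty closed set, a positive matrix $b$ of rank at least $2$ over a compact space of dimension at most $7$ satisfies
\begin{equation}\label{fivefour}
5[1]\leq 4[b].
\end{equation}
If $\dim Y\geq 6$, take $b$ as in Lemma \ref{ball} with $k=3$. It is pulled back from $D^6$, so it satisfies \eqref{fivefour}, while $[1]\not\leq [b]$. This is a contradiction.
If $\dim Y=5$, Lemma \ref{torus} gives a bundle $V$ of rank $2$ over a closed subset of $Y$ with $c_2(V)\neq 0$. If $\dim Y\leq 4$ and $H^4(Y)\neq 0$, we get such a bundle from Hopf's theorem, by pulling back a bundle of rank $2$ over $S^4$ whose second Chern class is a generator.
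In both cases $V$ satisfies \eqref{fivefour} and has no nowhere vanishing section, which is again a contradiction. Hence $\dim Y\leq 4$ and $H^4(Y)=0$.

Finally, a compact subset $Y$ of $\R^4$ lies in a closed ball, so $H^4(Y)=0$. On the other hand, $H^4(S^4)\neq 0$. This proves the last assertion.
\qed

The same phenomenon occurs for every $m$. Thus the bound $m+n+1$ of \cite{fan} cannot be lowered when $n=0$.

\begin{corollary}
For every $m\geq 0$ there is a separable commutative C*-algebra with $m$-comparison whose unitization does not have $m$-comparison.
\end{corollary}
\begin{proof}
Let $X$ be $(S^4)^{m+1}$ with one point removed. A compact subset of $X$ is a proper closed subset of a connected manifold of dimension $4m+4$, so its cohomology in degree $4m+4$ vanishes. By Proposition \ref{mcomparison}, $C_0(X)$ has $m$-comparison.

The unitization is $C((S^4)^{m+1})$. Let $V_0,\dots,V_m$ be the pullbacks, from the $m+1$ factors, of a bundle of rank $2$ over $S^4$ with nonzero second Chern class. By \eqref{fivefour} we have $[1]<_s[V_j]$ for all $j$.
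But the top Chern class of $V_0\oplus\dots\oplus V_m$ is $c_2(V_0)\cdots c_2(V_m)\neq 0$. So $[1]\not\leq [V_0]+\dots+[V_m]$.
\end{proof}

\emph{Question.} By Theorem \ref{extension}, among commutative algebras the only obstruction to strict comparison passing to an extension lies in $H^4$. Is this so in general? That is, suppose that $I$ and $A/I$ have strict comparison, and that no quotient of an ideal of $A$ is Morita
equivalent to $C(Y)$ with $Y$ compact and $H^4(Y)\neq 0$. Does $A$ have strict comparison?

\end{document}
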